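\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Comp}{x}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Thur}[1]{\left\| #1 \right\|_T}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Minimal genus in circle bundles via short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Nagel's lower bound for the genus of surfaces in
circle bundles over irreducible 3-manifolds. In a suitable finite cover the
Euler class is dual to a cycle whose support is small compared with the degree,
and this reduces the bound to the case of the trivial bundle.

The proof needs no virtual fibring, no Reidemeister torsion and no separate
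treatment of graph manifolds. It also applies to the Seifert fibred spaces and
the manifolds covered by torus bundles, which Nagel's theorem excludes.
\end{abstract}
\maketitle

\section{Introduction}
The \emph{complexity} of a closed oriented surface $\Sigma$ with components
$\Sigma_i$ is the number
\begin{align*}
\chi_-(\Sigma) := \sum_i \max\left(0, -\chi(\Sigma_i)\right).
\end{align*}
Minimising it over the embedded surfaces in a given homology class of a closed
$3$-manifold $N$ yields Thurston's semi-norm $\Thur{\cdot}$ on $H_2(N;\IZ)$
\cite{Thurston86}. In a $4$-manifold $W$ the same recipe yields a function
$\Comp$ on $H_2(W;\IZ)$. For a circle bundle the two are related as follows,
see Theorem~\ref{Thm:Main}.
\begin{thm*}
Let $p\colon W \rightarrow N$ be an oriented circle bundle over a closed,
oriented and irreducible $3$-manifold. For every $\sigma \in H_2(W;\IZ)$ we have
\begin{align*}
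\Comp(\sigma) \geq |\sigma \cdot \sigma| + \Thur{p_* \sigma}.
\end{align*}
\end{thm*}

Kronheimer \cite{Kronheimer98, Kronheimer99} discovered this inequality for
$W = N \times S^1$, under the assumption that the Thurston norm of $N$ is not
identically zero. Friedl and Vidussi \cite{Friedl14} proved it when $\pi_1(N)$
is virtually RFRS and the Euler class avoids a finite set. Nagel
\cite{Nagel14} proved it for every Euler class, provided that $N$ is neither
Seifert fibred nor covered by a torus bundle. His version is the one recorded
in the survey \cite{Dorfmeister23}.

Nagel's proof looks for Seiberg-Witten basic classes in finite covers of $W$.
If $N$ is a graph manifold, they come from a construction of covers, a
computation of twisted Reidemeister torsion and the theorem of Meng-Taubes and
Turaev. Otherwise they come from the virtual specialness of $\pi_1(N)$ and
Agol's fibring criterion, see \cite{Aschenbrenner15}. In both cases they are
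moved to the total space by Baldridge's formula \cite{Baldridge01}, where
cancellations have to be prevented.

We replace all of these steps by one counting argument. Suppose that
$\Sigma \subset W$ is a surface and that the Euler class is dual to a rational
$1$-cycle missing $p(\Sigma)$. Then a finite cover of $\Sigma$ can be placed in
a trivial bundle, where Kronheimer's inequality applies. In general we have to
attach pipes to $\Sigma$ to clear the way for the cycle. The number of pipes
depends on the support of the cycle but not on its coefficients. Now the first
Betti number grows sublinearly along a residual tower of covers of $N$, and we
deduce by linear algebra that the support can be made sublinear too. After
dividing by the degree of the cover, the pipes disappear in the limit.

Besides classical $3$-manifold topology, this reduction quotes two results: the
growth of Betti numbers (Theorem~\ref{Thm:Tower}) and Gabai's theorem on
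singular surfaces (Theorem~\ref{Thm:Gabai}). Gauge theory enters only through
the trivial bundle. We include a proof for that case as well, starting from
taut foliations and the adjunction inequality for symplectic manifolds.

Two ideas are taken from \cite{Nagel14}: altering the bundle away from the
surface, and paying for pipes with the degree of a cover. There the pipes
follow a single loop and serve to make the Euler class large. Here they serve
to remove it. The use of a separated net in Lemma~\ref{Lem:Short} is modelled
on rewiring arguments from the theory of combinatorial cost
\cite{Elek07, Abert17}. The results of \cite{Nagel14} on the torsion norm of
graph manifolds are neither used nor reproved.

\subsection{Conventions}
Manifolds are smooth and oriented, and so are circle bundles. Surfaces are
closed and may be disconnected, while $3$-manifolds are compact and connected.
We use freely the following standard facts about a closed irreducible
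$3$-manifold, see \cite{Aschenbrenner15, Thurston86}. Its second homotopy group
vanishes, and its finite covers are irreducible. Each of its non-zero second
homology classes has a norm minimising representative whose components are
$\pi_1$-injective and of positive genus.

\section{Short cycles in finite covers}
We begin with the covers in which the proof takes place.
\begin{thm}[Hempel, Lott-L\"uck, L\"uck]\label{Thm:Tower}
Let $N$ be a closed irreducible $3$-manifold with $b_1(N) \geq 1$. Let
$E \subset \pi_1(N)$ be a finite set and $\delta > 0$. Then there is a regular
cover $M \rightarrow N$ of finite degree $d$ such that $E$ injects into
$\pi_1(N)/\pi_1(M)$ and $b_1(M) \leq \delta d$.
\end{thm}
\begin{proof}
The manifold $N$ is Haken, so $\pi_1(N)$ has a nested sequence of normal
subgroups of finite index with trivial intersection \cite{Hempel87}. For the
corresponding covers the ratios $b_1(M)/d$ converge to the first $L^2$-Betti
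number of $N$ \cite[Theorem 0.1]{Lueck94}. This number is zero
\cite[Theorem 0.1]{Lott95}. Take a cover far enough along the sequence.
\end{proof}

The next lemma turns a small Betti number into short representatives. Distances
between the vertices of a graph are measured by counting edges, and they are
infinite between different components.
\begin{lem}\label{Lem:Short}
Let $\Gamma$ be a finite graph with $d$ vertices embedded in a $3$-manifold
$M$. Suppose that for some integers $r, s \geq 1$ every vertex has at least $s$
vertices within distance $r$. Then every rational $1$-cycle $z$ of $\Gamma$ is
homologous in $M$ to a rational $1$-cycle of $\Gamma$ supported on at most
\begin{align*}
(4r+1)\left(b_1(M) + \frac{d}{s}\right)
\end{align*}
edges.
\end{lem}
\begin{proof}
Let $V$ be a maximal set of vertices with pairwise distances greater than $2r$.
The balls of radius $r$ about its points are disjoint, so $|V| \leq d/s$. By
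maximality we can choose for every vertex $y$ a path $w_y$ of length at most
$2r$ from $V$ to $y$. We extend each edge $\varepsilon$, running from $y$ to
$y'$ say, to the path
\begin{align*}
\widehat\varepsilon := w_y + \varepsilon - w_{y'}.
\end{align*}
It has length at most $4r+1$ and both of its ends lie in $V$.

Write $z = \sum z_\varepsilon \varepsilon$. As $\partial z = 0$, the paths
$w_y$ cancel in the sum $\sum z_\varepsilon \widehat\varepsilon$, which is
therefore equal to $z$. Hence in $H_1(M,V;\IQ)$ the class of $z$ lies in the
span of the classes of the paths $\widehat\varepsilon$. This vector space has
dimension $b_1(M) + |V| - 1$. So there is a linear combination $z'$ of at most
$b_1(M) + d/s$ of these paths with the same relative class as $z$. The
connecting map to $H_0(V;\IQ)$ shows that $\partial z' = \partial z = 0$.
Finally $z'$ is homologous to $z$ in $M$, because
$H_1(M;\IQ) \rightarrow H_1(M,V;\IQ)$ is injective.
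\end{proof}

\section{The Thurston norm}
This section collects two known consequences of Gabai's work on taut
foliations.
\begin{thm}[Gabai]\label{Thm:Gabai}
Let $f\colon M \rightarrow N$ be a continuous map between closed $3$-manifolds.
Then $\Thur{f_* a} \leq \Thur{a}$ for all $a \in H_2(M;\IZ)$.
\end{thm}
\begin{proof}
By \cite[Corollary 6.18]{Gabai83} the Thurston norm does not change if
arbitrary maps of surfaces are allowed in place of embeddings.
\end{proof}

The second one is needed only for the trivial bundle.
\begin{thm}\label{Thm:Symplectic}
Let $N$ be a closed irreducible $3$-manifold and let $a \in H_2(N;\IZ)$ be
non-zero. Then there are an embedding of $N$ in a closed $4$-manifold $X$ and a
class $K \in H^2(X;\IZ)$ such that
\begin{enumerate}
\item the restriction $H^2(X;\IZ) \rightarrow H^2(N;\IZ)$ is surjective,
\item $|\langle K, a \rangle| = \Thur{a}$, and
\item every embedded surface $F \subset X$ satisfies
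$\chi_-(F) \geq [F] \cdot [F] + |\langle K, [F] \rangle|$.
\end{enumerate}
\end{thm}
\begin{proof}
By \cite[Theorem 5.5]{Gabai83} there is a taut oriented foliation $\mathcal F$
of $N$ which has a norm minimising representative of $a$ as a union of oriented
leaves. In particular $|\langle e(T\mathcal F), a\rangle| = \Thur{a}$.
Eliashberg and Thurston \cite[Section 3.2]{Eliashberg98} construct from
$\mathcal F$ a symplectic form on $N \times [-1,1]$ which has first Chern class
$\pm e(T\mathcal F)$ and weakly fills a contact structure on the boundary.
Gabai's foliation may fail to be smooth along torus leaves; the construction is
available in this regularity by \cite{Bowden16, Kazez17}.

This filling embeds in a closed symplectic manifold $X$ \cite{Eliashberg04}.
Kronheimer and Mrowka \cite[Section 3.1]{KM04} show that one can arrange for
(1) and $b_2^+(X) \geq 2$ to hold. The canonical class $K$ of $X$ satisfies
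(2). By Taubes \cite{Taubes94, Taubes96} it is a basic class and $X$ has simple
type. So for a connected surface of positive genus, (3) is the adjunction
inequality \cite{KM94}, \cite[Corollary 1.7]{OS00}. For a general surface, add
a trivial handle to each sphere, which does not change $\chi_-$, and sum over
the components.
\end{proof}

\section{Embedded surfaces in circle bundles}
We restate the main theorem in terms of surfaces.
\begin{thm}\label{Thm:Main}
Let $p\colon W \rightarrow N$ be a circle bundle over a closed irreducible
$3$-manifold. Every embedded surface $\Sigma \subset W$, with fundamental class
$\sigma$, satisfies
\begin{align}\label{Eq:Main}
\chi_-(\Sigma) \geq |\sigma \cdot \sigma| + \Thur{p_* \sigma}. \tag{$*$}
\end{align}
\end{thm}
We keep this notation throughout the section. We write $a := p_* \sigma$, and
$e \in H^2(N;\IZ)$ for the Euler class.

If $a = 0$, then by the Gysin sequence $\sigma$ is represented by a torus
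$p^{-1}(c)$ over an embedded loop $c$. Pushing $c$ off itself shows that
$\sigma \cdot \sigma = 0$, so \eqref{Eq:Main} holds. Whenever we prove
\eqref{Eq:Main} we may therefore assume that $a \neq 0$. Then $b_1(N) \geq 1$,
as $H_2(N;\IZ)$ is torsion-free.

\subsection{The trivial bundle}
No novelty is claimed in this subsection. Apart from the case of vanishing norm
the statement is Kronheimer's \cite{Kronheimer98, Kronheimer99}. To our
knowledge, so is the idea of unwinding the surface along a long neck.
\begin{prop}[Kronheimer]\label{Prop:Trivial}
Inequality \eqref{Eq:Main} holds if $W = N \times S^1$.
\end{prop}
\begin{proof}
Since $\pi_2(W) = 0$, we may discard the spheres in $\Sigma$, so that
$\chi_-(\Sigma) = -\chi(\Sigma)$. After a reflection of $S^1 = \IR/\IZ$ we have
$\sigma \cdot \sigma \geq 0$. After an isotopy $\Sigma$ agrees near
$N \times \{0\}$ with $L \times S^1$ for an oriented link $L \subset N$.

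Take $X$ and $K$ from Theorem~\ref{Thm:Symplectic}, and a collar
$N \times [0,1] \subset X$ compatible with the orientations. By (1) there is a
complex line bundle on $X$ whose restriction to $N$ has a section with
transverse zero set $L$. Extend the section constantly over the collar and
generically over the rest of $X$. Its zero set is a surface $F_0$ which meets
the collar in $L \times [0,1]$. For $n \geq 1$ rescale the collar to
$N \times [0,n]$, and replace $L \times [0,n]$ by the preimage $\Sigma_n$ of
$\Sigma$ under $N \times [0,n] \rightarrow N \times \IR/\IZ$. This gives an
embedded surface $F_n \subset X$.

The cycle $\Sigma_n - L \times [0,n]$ projects to the class $na$ in $N$. Hence
\begin{align*}
[F_n] = [F_0] + na \quad\text{and}\quad \sigma = [L \times S^1] + a.
\end{align*}
The classes $a$ and $[L \times S^1]$ have square zero, and
$a \cdot [F_0] = a \cdot [L \times S^1]$. It follows that
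$[F_n] \cdot [F_n] = [F_0] \cdot [F_0] + n\, \sigma \cdot \sigma$.

We also have $\chi(F_n) = \chi(F_0) + n \chi(\Sigma)$. A component of $F_n$
contained in the collar covers a component of $\Sigma$, so it is not a sphere.
Every other component contains one of the finitely many pieces of $F_0$ outside
the collar. Thus $F_n$ has a bounded number of spheres, and
$\chi_-(F_n) \leq n \chi_-(\Sigma) + C$ with $C$ independent of $n$. Now (2)
and (3) give
\begin{align*}
n \chi_-(\Sigma) + C \geq n\, \sigma \cdot \sigma + n \Thur{a}
 + [F_0] \cdot [F_0] - |\langle K, [F_0] \rangle|.
\end{align*}
Divide by $n$ and let $n$ tend to infinity.
\end{proof}

\subsection{The doubling construction}
Next we treat surfaces which stay away from the Euler class.
\begin{lem}\label{Lem:Double}
Inequality \eqref{Eq:Main} holds if $\PD(e) \in H_1(N;\IQ)$ is represented by a
rational cycle in $N \setminus p(\Sigma)$.
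\end{lem}
\begin{proof}
Choose a link $L \subset N \setminus p(\Sigma)$ whose components form a basis
of the image of $H_1(N \setminus p(\Sigma);\IQ)$ in $H_1(N;\IQ)$. Let $Y$ be
the complement of an open tubular neighbourhood of $L$, so thin that
$p(\Sigma)$ lies in the interior of $Y$. The Poincar\'e duals of the components
of $L$ vanish on $Y$, so $e|_Y$ is torsion. Let $D$ be the double of $Y$ along
its boundary, and $\rho\colon D \rightarrow Y \subset N$ the folding map. If
$L$ is empty, take $D = N$ and the identity instead.

We check that $D$ is irreducible when $L$ is not empty. A sphere in $Y$ bounds
a ball in $N$. This ball contains no component of $L$, as none of them is
null-homologous. So $Y$ is irreducible. If a boundary torus were compressible,
then $Y$ would be a solid torus. Then $N$ would be a union of two solid tori
with $b_1(N) \geq 1$, that is $S^1 \times S^2$, which is reducible. Thus $D$ is
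glued from irreducible pieces along incompressible tori, and so it is
irreducible.

The torsion class $\rho^* e$ is the Bockstein of a homomorphism
$\pi_1(D) \rightarrow \IQ/\IZ$. It therefore vanishes in the finite cover
$D' \rightarrow D$ given by the kernel, compare
\cite[Proposition 3]{Bowden09}. Let $k$ be the degree of this cover and
$f\colon D' \rightarrow N$ its composition with $\rho$. Then
$f^* W \cong D' \times S^1$.

We regard $\Sigma \subset W|_Y$ as a surface in $\rho^* W$ lying over the first
half of $D$, and take its preimage $\Sigma'$ in the $k$-fold cover $f^* W$. It
has complexity $k \chi_-(\Sigma)$. Its self-intersection, which is the Euler
number of its normal bundle, is $k\, \sigma \cdot \sigma$. It projects to a
class $a' \in H_2(D';\IZ)$ with $f_* a' = ka$. By
Proposition~\ref{Prop:Trivial} and Theorem~\ref{Thm:Gabai},
\begin{equation*}
k \chi_-(\Sigma) \geq k |\sigma \cdot \sigma| + \Thur{a'}
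 \geq k |\sigma \cdot \sigma| + k \Thur{a}. \qedhere
\end{equation*}
\end{proof}

\subsection{Piping in finite covers}
The following standard construction is used in \cite{Nagel14} for a single
loop. We apply it to a graph, one edge at a time.
\begin{lem}\label{Lem:Piping}
Let $G \subset N$ be an embedded graph with $n$ edges whose vertices avoid
$p(\Sigma)$. Suppose that the annulus over each open edge meets $\Sigma$
transversely in at most $m$ points, and that the signs of these points add up
to zero. Then $\sigma$ is represented by an embedded surface $\Sigma'$ which is
disjoint from $p^{-1}(G)$ and satisfies
$\chi_-(\Sigma') \leq \chi_-(\Sigma) + mn$.
\end{lem}
\begin{proof}
In each annulus, join the intersection points in pairs of opposite sign by
disjoint embedded arcs. Restrict a thin normal disc bundle of the annulus to
one of these arcs. This is a solid cylinder, and we can arrange that it meets
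$\Sigma$ only in its two end discs and $p^{-1}(G)$ only in its core. Replace
the end discs by the side of the cylinder. As the signs are opposite, the new
surface is oriented and homologous to the old one. Each such step removes two
intersection points and raises $\chi_-$ by at most two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
We first choose three loops in $N$ which have intersection number zero with
$a$. Let $c_1$ represent $\PD(e)$. Since $p^* e = 0$, we have
$a \cdot [c_1] = \langle p^* e, \sigma \rangle = 0$. Next represent $a \neq 0$
by an embedded surface with a $\pi_1$-injective component $S$ of positive
genus. Pick $u, v \in \pi_1(S)$ with linearly independent classes in
$H_1(S;\IZ)$. Then the elements $u^i v^j$ with $i, j \in \IZ$ are pairwise
distinct in $\pi_1(N)$. Let $c_2$ and $c_3$ represent $u$ and $v$. Loops in $S$
can be pushed off the whole surface, so $a \cdot [c_2] = a \cdot [c_3] = 0$.

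By general position we may assume that $R = c_1 \vee c_2 \vee c_3$ is an
embedded wedge of circles, that its vertex avoids $p(\Sigma)$, and that
$\Sigma$ is transverse to the annuli over its three open edges. On each annulus
the signs of the intersection points add up to $\pm a \cdot [c_i] = 0$. Let $m$
be the total number of these points.

Fix $r \geq 1$. The set $E := \{u^i v^j : |i| + |j| \leq r\}$ has at least
$r^2$ elements. Theorem~\ref{Thm:Tower} provides a regular cover
$g\colon M \rightarrow N$ of degree $d$ such that $E$ injects into the deck
group and $b_1(M) \leq d/r^2$. The graph $\Gamma := g^{-1}(R)$ has $d$
vertices. The lifts of the words in $E$ which start at a given vertex end at
distinct vertices, so every vertex has at least $r^2$ vertices within distance
$r$. The cycle $g^{-1}(c_1)$ of $\Gamma$ is dual to $g^* e$. By
Lemma~\ref{Lem:Short} the class $\PD(g^* e) \in H_1(M;\IQ)$ is represented by a
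rational cycle in a subgraph $G \subset \Gamma$ with at most
\begin{align*}
(4r+1) \cdot \frac{2d}{r^2} \leq \frac{10 d}{r}
\end{align*}
edges.

Let $\widetilde p\colon g^* W \rightarrow M$ be the pulled back bundle,
$\widetilde\Sigma \subset g^* W$ the preimage of $\Sigma$, and
$\widetilde\sigma$ its fundamental class. We have
\begin{align*}
\chi_-(\widetilde\Sigma) = d \chi_-(\Sigma), \qquad
\widetilde\sigma \cdot \widetilde\sigma = d\, \sigma \cdot \sigma, \qquad
g_* \widetilde p_* \widetilde\sigma = d a.
\end{align*}
The annulus over an open edge of $G$ maps diffeomorphically onto the annulus
over an open edge of $R$. So $\widetilde\Sigma$ and $G$ satisfy the hypotheses
of Lemma~\ref{Lem:Piping}, with the same number $m$. We obtain a surface
$\Sigma'$ representing $\widetilde\sigma$ whose projection to $M$ misses $G$.
Lemma~\ref{Lem:Double} applies to $\Sigma'$, and together with
Theorem~\ref{Thm:Gabai} it gives
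\begin{align*}
d \chi_-(\Sigma) + \frac{10 m d}{r} \geq \chi_-(\Sigma')
 \geq |\widetilde\sigma \cdot \widetilde\sigma|
   + \Thur{\widetilde p_* \widetilde\sigma}
 \geq d\, |\sigma \cdot \sigma| + d \Thur{a}.
\end{align*}
The number $m$ does not depend on $r$. Dividing by $d$ and letting $r$ tend to
infinity proves \eqref{Eq:Main}.
\end{proof}

\end{document}
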